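\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[A short proof of the capillary Bernstein theorem]{A short proof of the Bernstein theorem for capillary graphs in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Edelen, Li and Zhu that a capillary minimal graph over a half-space is flat if the dimension is low or the gradient is bounded. The proof rests on one integral identity, applied to the graph itself, and on the Poincar\'e inequality in a Euclidean half-ball. It uses no partial regularity theory and no maximum principle. The same identity gives their dichotomy for general capillary minimizers which are monotone in the vertical direction.
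\end{abstract}

\maketitle

In this note we study minimal graphs over $\R^n_+ = \{x_1 > 0\}$ which meet the barrier $\del\R^{n+1}_+ = \{x_1 = 0\}$ at a constant angle. Edelen, Li and Zhu \cite{ELZ} recently extended Bernstein's theorem to these graphs, by analyzing their possibly singular tangent cones at infinity. We show that the analysis can be done on the smooth graph instead, where it is shorter and more elementary. The main theorem is:

\begin{theorem}[\cite{ELZ}]\label{thm:main1}
Let $\theta \in (0,\pi)$, and suppose $u \in C^2(\R^n_+) \cap C^1(\overline{\R^n_+})$ satisfies
\begin{equation}\label{eqn:pde}
\dv \frac{Du}{\sqrt{1+|Du|^2}} = 0 \ \text{ in } \R^n_+, \qquad \frac{-D_1 u}{\sqrt{1+|Du|^2}} = \cos\theta \ \text{ on } \del\R^n_+ .
\end{equation}
Then $u$ is affine, provided that $n \leq k_*(\theta)$ or $\sup|Du| < \infty$.
\end{theorem}

The number $k_*(\theta)$ is the least $k$ for which $\R^{k+1}_+$ contains a singular minimizing capillary cone of angle $\theta$. It is always at least $4$, and equals $7$ for $\theta$ near $\pi/2$ \cite{ChEdLi, FiTsWa}.

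Parts of Theorem \ref{thm:main1} have other proofs. The case of bounded gradient is due to \cite{WWZ} for a range of angles, and to \cite{WWXZ1} for all angles, by gradient estimates and De Giorgi--Nash--Moser theory. Low-dimensional cases also follow from the regularity theory for stable capillary hypersurfaces \cite{WZ}, and the case $n=3$ from an anisotropic Bernstein theorem \cite{WWXZ2}.

In \cite{ELZ}, Theorem \ref{thm:main1} is deduced from a statement about general minimizers, which we also reprove. For a set $E \subset \R^{n+1}_+$ of locally finite perimeter, write $M = \del^*E \cap \R^{n+1}_+$ for its interface, $W = \del^*E \cap \del\R^{n+1}_+$ for its wetted region, and $\nu$ for its outward unit normal. Put
\[
\cA^\theta_U(E) = \haus^n(M \cap U) - \cos\theta\, \haus^n(W \cap U).
\]
We call $E$ a \emph{minimizer} if $\cA^\theta_U(E) \leq \cA^\theta_U(F)$ whenever $U \subset \R^{n+1}$ is bounded and open, and $F \subset \R^{n+1}_+$ has locally finite perimeter and $E \Delta F \subset\subset U$. A \emph{tangent cone at infinity} of $E$ is an $L^1_{loc}$ limit of $E/r_i$ with $r_i \to \infty$.

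The simplest minimizing cones are the \emph{trivial} ones, $\emptyset$ and $\R^{n+1}_+$, and the \emph{wedges}
\[
\{ x \in \R^{n+1}_+ : \ip{x}{a} < 0 \}, \qquad |a| = 1, \quad a_1 = \cos\theta .
\]
Every other minimizing cone is singular at the origin, so these are the only ones in $\R^{k+1}_+$ when $k < k_*(\theta)$. A \emph{vertical cylinder} is a set of the form $F \times \R e_{n+1}$ with $F \subset \R^n_+$.

\begin{theorem}[\cite{ELZ}]\label{thm:main2}
Let $\theta \in (0,\pi)$, and let $E$ be a minimizer with $M \neq \emptyset$ and $\ip{\nu}{e_{n+1}} \geq 0$ at $\haus^n$-a.e.\ point of $M$. If $E$ is not a translate of a wedge, then each of its tangent cones at infinity is a vertical cylinder, and none of them is a wedge.
\end{theorem}

Like \cite{ELZ}, we follow the outline of Fleming \cite{Fleming} and De Giorgi \cite{DeGiorgi}, in which the main step is to show that a tangent cone at infinity is flat or a vertical cylinder. Our argument for this step starts from the identity
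\[
\int_M \ip{\nu}{e_{n+1}} |A|^2 \psi = -\int_M D^2\psi(Y,\nu),
\]
where $A$ is the second fundamental form and $Y$ is a bounded tangent vector field. For radial $\psi$, the right side is controlled by the error term in the monotonicity formula. So at large scales the tangent plane of the graph, viewed as a function on $\R^n_+$, has small Dirichlet energy on the set where it is bounded. By the Poincar\'e inequality it either converges to a single plane or escapes to infinity, and these are the two alternatives.

No singular set appears in this proof of Theorem \ref{thm:main1}. It dispenses with the partial regularity theorem, the capacity argument and the Hopf lemma used in \cite{ELZ}. It also dispenses with their classification of minimizing cones containing a half-plane, which relies on induction on dimension and the Solomon--White maximum principle. For Theorem \ref{thm:main2}, where $E$ itself may be singular, we do use partial regularity and a cutoff, but none of the other tools.

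We prove both theorems in Section \ref{sec:proofs}. In Section \ref{sec:further} we relate the identity to the known Jacobi field equations which underlie it, and weaken the gradient bound to a one-sided growth condition.

\section{Proofs of Main Theorems}\label{sec:proofs}

Fix $\theta \in (0,\pi)$. We identify sets in $\R^{n+1}$ which agree almost everywhere, and write points as $x = (y, x_{n+1})$. Integrals over hypersurfaces are taken with respect to $\haus^n$. Throughout,
\[
f = \ip{\nu}{e_{n+1}}, \qquad \text{so that} \qquad D_{n+1} 1_E = -f\, \haus^n \llcorner M .
\]
In particular $E$ is a vertical cylinder exactly when $f = 0$ a.e.\ on $M$.

We use three standard properties of a minimizer $E$.
\begin{enumerate}
\item[(a)] \emph{Area bound.} Comparison with $E \setminus B_r(x)$ gives $\haus^n(M \cap B_r(x)) \leq c(n) r^n$ for all $x$ and $r$.
\item[(b)] \emph{Monotonicity} (\cite[\S 17]{Simon}, \cite{KaTo}). Let $\Theta_E(r) = \cA^\theta_{B_r}(E)/(\omega_n r^n)$. Radial vector fields are tangent to the barrier, and the first variation along them gives
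\[
\Theta_E(r) - \Theta_E(s) = \frac{1}{\omega_n} \int_{M \cap B_r \setminus B_s} \frac{\ip{x}{\nu}^2}{|x|^{n+2}}, \qquad 0 < s < r.
\]
Thus $\Theta_E$ increases to a limit $\Theta_E(\infty)$, finite by (a), and is constant only if $E$ is a cone.
\item[(c)] \emph{Compactness} (\cite[Theorem 2.9]{DM1}). If $r_i \to \infty$, a subsequence of $E/r_i$ converges in $L^1_{loc}$ to a minimizer $E'$. The area measures of the interfaces and of the wetted regions converge weakly to those of $E'$. Hence $\Theta_{E'} \equiv \Theta_E(\infty)$, and $E'$ is a cone.
\end{enumerate}
We also note that a minimizing cone which is the subgraph of an affine function is a wedge, since the first variation forces its contact angle to be $\theta$.

We begin with the identity.

\begin{lemma}\label{lem:identity}
Let $N \subset \overline{\R^{n+1}_+}$ be a smooth minimal hypersurface with unit normal $\nu$, such that $\del N \subset \del\R^{n+1}_+$ and $\ip{\nu}{e_1} = \cos\theta$ on $\del N$. Define
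\[
Z = \nu - \cos\theta\, e_1, \qquad Y = \ip{Z}{\nu} e_{n+1} - f Z .
\]
Then $Y$ is tangent to $N$, $|Y| \leq 4$, and
\begin{equation}\label{eqn:identity}
\int_N f |A|^2 \psi = -\int_N D^2\psi(Y,\nu)
\end{equation}
for every $\psi \in C^2(\R^{n+1})$ such that $N \cap \spt\psi$ is compact.
\end{lemma}

\begin{proof}
Clearly $\ip{Y}{\nu} = 0$ and $|Y| \leq 4$. Write $S\tau = D_\tau \nu$ for the shape operator. At a given point choose orthonormal principal directions $\tau_j$, with $S\tau_j = \kappa_j \tau_j$. Since $D_{\tau_j} Z = D_{\tau_j}\nu = \kappa_j\tau_j$, we have
\[
D_{\tau_j} Y = \kappa_j \big( \ip{Z}{\tau_j} e_{n+1} - \ip{e_{n+1}}{\tau_j} Z - f\tau_j \big),
\]
and so $\ip{D_{\tau_j}Y}{\tau_j} = -f\kappa_j$. By minimality and the Codazzi equations, $S$ is trace-free and divergence-free. Therefore
\begin{equation}\label{eqn:div}
\dv_N Y = 0, \qquad \dv_N(SY) = \sum_j \kappa_j \ip{D_{\tau_j}Y}{\tau_j} = -f|A|^2 .
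\end{equation}
As $D_Y\ip{D\psi}{\nu} = D^2\psi(Y,\nu) + \ip{D\psi}{SY}$, it follows that
\[
\dv_N \big( \psi\, SY - \ip{D\psi}{\nu} Y \big) = -f|A|^2\psi - D^2\psi(Y,\nu).
\]

It remains to see that integrating this produces no boundary term. Since $|\cos\theta| < 1$, $N$ is transverse to the barrier, and $T\del N = TN \cap e_1^\perp$ along $\del N$. There $\ip{Y}{e_1} = -f\ip{Z}{e_1} = 0$, so $Y$ is tangent to $\del N$. Differentiating the boundary condition along $Y$ gives $\ip{SY}{e_1} = 0$, so $SY$ is tangent to $\del N$ too.
\end{proof}

Radial test functions suit \eqref{eqn:identity} because $Y \perp \nu$:
\begin{equation}\label{eqn:radial}
\psi = \eta(|x|^2) \quad \Longrightarrow \quad D^2\psi(Y,\nu) = 4\eta''(|x|^2) \ip{x}{Y} \ip{x}{\nu}.
\end{equation}

A solution $u$ of \eqref{eqn:pde} as in Theorem \ref{thm:main1} is smooth up to the boundary,\footnote{This is linear elliptic theory. The tangential difference quotients of $u$ are locally bounded, and solve homogeneous conormal problems whose coefficients are locally equicontinuous and uniformly elliptic. The $W^{1,p}$ estimates, together with the equation solved for $D_{11}u$, give $u \in W^{2,p}_{loc}(\overline{\R^n_+})$ for all $p < \infty$. Schauder estimates then apply.} so Lemma \ref{lem:identity} applies to its graph.

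\begin{lemma}\label{lem:graphs}
Let $u \in C^2(\R^n_+) \cap C^1(\overline{\R^n_+})$ solve \eqref{eqn:pde}. Then its subgraph $E = \{x \in \R^{n+1}_+ : x_{n+1} < u(y)\}$ is a minimizer, and each tangent cone $E'$ of $E$ at infinity is a vertical cylinder or a wedge.
\end{lemma}

\begin{proof}
The first claim is the usual calibration argument. Extend the upward normal of the graph to a field $X$ independent of $x_{n+1}$. Then $|X| = 1$, $\dv X = 0$, and $\ip{X}{-e_1} = -\cos\theta$ on the barrier. So for any competitor $F$ in $U$,
\[
\cA^\theta_U(E) = \int_{\del^*E \cap U} \ip{X}{\nu_E} = \int_{\del^*F \cap U} \ip{X}{\nu_F} \leq \cA^\theta_U(F).
\]

Fix a smooth radial $\psi \geq 0$, supported in $B_2$ and equal to $1$ on $B_1$, and use $\psi(x/r)$ in \eqref{eqn:identity}. Since $f > 0$, we get from \eqref{eqn:radial}, the Cauchy--Schwarz inequality, (a) and (b) that
\begin{equation}\label{eqn:decay}
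\begin{split}
r^{2-n} \int_{M \cap B_r} f|A|^2 &\leq c(n)\, r^{-n-1} \int_{M \cap B_{2r} \setminus B_r} |\ip{x}{\nu}| \\
&\leq c(n) \big( \Theta_E(2r) - \Theta_E(r) \big)^{1/2} \to 0 \quad \text{as } r \to \infty .
\end{split}
\end{equation}

Let $E/r_i \to E'$. The interface $M_i = M/r_i$ is the graph of $u_i(y) = u(r_i y)/r_i$. We record its tangent planes by their slopes and intercepts,
\[
L_i = \big( Du_i,\ u_i - \ip{y}{Du_i} \big) : \R^n_+ \to \R^{n+1},
\]
so that $u_i(y) = \ip{L_i(y)}{(y,1)}$ and
\[
|DL_i| \leq (1+|y|)\, |D^2u_i| \leq (1+|y|)(1+|Du_i|^2)^{3/2} |A_{M_i}| .
\]
Write $U_R = \{y \in \R^n_+ : |y| < R\}$. If $y \in U_R$ and $|L_i(y)| \leq K$, then $|Du_i(y)| \leq K$, and $(y,u_i(y)) \in B_\rho$ with $\rho = R + K(1+R)$. On a graph $f\, d\haus^n = dy$. Hence \eqref{eqn:decay} gives, for every $R$ and $K$,
\begin{equation}\label{eqn:energy}
\int_{U_R \cap \{|L_i| \leq K\}} |DL_i|^2 \, dy \leq c(R,K) \int_{M_i \cap B_\rho} f|A|^2 \to 0 .
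\end{equation}

Suppose $E'$ is not a vertical cylinder, that is, $D_{n+1}1_{E'} \neq 0$. By lower semicontinuity of total variation, there are $R_0, \delta > 0$ such that $\int_{M_i \cap B_{R_0}} f \geq 2\delta$ for all large $i$. This integral is the measure of the projection of $M_i \cap B_{R_0}$ to $\R^n_+$. On that projection $|y|, |u_i| < R_0$, and the integral of $|Du_i|$ over it is at most $c(n)R_0^n$ by (a). So Chebyshev's inequality provides a $K_0$, independent of $i$, with
\begin{equation}\label{eqn:mass}
\haus^n\big( U_{R_0} \cap \{|L_i| \leq K_0\} \big) \geq \delta .
\end{equation}

Choose $\beta \in C^1_c(\R^{n+1})$ equal to $1$ on $\overline{B_{K_0}}$, and consider the maps
\[
G_i = \big( \beta(L_i),\ \beta(L_i) L_i \big) : \R^n_+ \to \R \times \R^{n+1}.
\]
They are uniformly bounded, and $DG_i \to 0$ in $L^2(U_R)$ for every $R$, by \eqref{eqn:energy}. By the Poincar\'e inequality, a subsequence converges in each $L^2(U_R)$, and almost everywhere, to a constant $(b, L)$. From \eqref{eqn:mass} we get $b = 1$. Therefore $L_i \to L$ and $u_i(y) \to \ip{L}{(y,1)}$ for a.e.\ $y \in \R^n_+$. So $E'$ is the subgraph of an affine function, and hence a wedge.
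\end{proof}

The next lemma is Fleming's argument, which is used in the same way in \cite{ELZ}.

\begin{lemma}\label{lem:fleming}
Let $E$ be a minimizer. Suppose that near $0$ the set $\overline{M}$ is a smooth hypersurface whose boundary lies in the barrier and contains $0$, and that $\ip{\nu(0)}{e_1} = \cos\theta$. Then no tangent cone $E'$ of $E$ at infinity is trivial, and if $E'$ is a wedge then $E = E'$.
\end{lemma}

\begin{proof}
Every wedge has $\Theta \equiv (1-\cos\theta)/2$, and by hypothesis this is also the value of $\Theta_E(0+)$. So $\Theta_{E'} \geq (1-\cos\theta)/2$ by (b) and (c). The trivial cones have the smaller densities $0$ and $-\cos\theta$. If $E'$ is a wedge, then $\Theta_E$ is constant, so $E$ is a cone and equals $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We may assume $u(0) = 0$. Let $E'$ be a tangent cone at infinity of the subgraph of $u$. By Lemma \ref{lem:fleming}, $E'$ is not trivial, and it suffices to show that $E'$ is a wedge. By Lemma \ref{lem:graphs}, we need only consider the case $E' = F \times \R e_{n+1}$.

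If $\sup|Du| = \Lambda < \infty$, then $E' \subset \{x_{n+1} \leq \Lambda|y|\}$. This would force $F = \emptyset$, so the case does not occur.

Suppose $n \leq k_*(\theta)$. The cone $F$ is a minimizer in $\R^n_+$. Indeed, if a competitor $\tilde F$ lowered its energy by $\eps > 0$, then replacing $F$ by $\tilde F$ in the slab $|x_{n+1}| < T$ would lower the energy of $E'$ by $2T\eps - 2\haus^n(F \Delta \tilde F)$, which is positive for large $T$. Since $n - 1 < k_*(\theta)$ and $F$ is not trivial, $F$ is a wedge, and so is $E'$.
\end{proof}

For Theorem \ref{thm:main2} we need one more property of minimizers. Let $\reg M$ be the set of points of $\overline{M}$ near which $\overline{M}$ is a smooth minimal hypersurface, with (possibly empty) boundary $\overline{M} \cap \del\R^{n+1}_+$ on which $\ip{\nu}{e_1} = \cos\theta$. Let $\sing M = \overline{M} \setminus \reg M$.
\begin{enumerate}
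\item[(d)] \emph{Partial regularity} (\cite{DM1, DM2} at the barrier, \cite[\S 37]{Simon} in the interior). The closed set $\sing M$ is empty if $n \leq 2$, and $\haus^{n-2}(\sing M) = 0$ otherwise.
\end{enumerate}
In particular $\haus^{n-1}(\sing M) = 0$, so removing $\sing M$ does not disconnect a hyperplane or an open half-hyperplane.

\begin{lemma}\label{lem:cones}
A minimizing cone $E$ with $D_{n+1}1_E \leq 0$ is a vertical cylinder or a wedge.
\end{lemma}

\begin{proof}
On $\reg M$ we have $f \geq 0$ and $\ip{x}{\nu} = 0$. We first show that
\begin{equation}\label{eqn:flat}
f|A|^2 \equiv 0 \quad \text{on } \reg M .
\end{equation}
Let $\psi = \eta(|x|^2) \geq 0$ be smooth and compactly supported. By \eqref{eqn:radial}, $D^2\psi(Y,\nu) = 0$ on $\reg M$. To apply Lemma \ref{lem:identity} we use a second-order cutoff, of the kind introduced in \cite{HaPo}.

Given $\eps \in (0,1)$, by (d) we can cover $\sing M \cap \spt\psi$ by finitely many balls $B_{\rho_j}(z_j)$ centered on it, with $\rho_j < \eps$ and $\sum \rho_j^{n-2} < \eps$. Take $\xi_j \in C^\infty_c(B_{2\rho_j}(z_j); [0,1])$, equal to $1$ on $B_{\rho_j}(z_j)$, with $|D\xi_j|^2 + |D^2\xi_j| \leq c(n)\rho_j^{-2}$. Put $s = \sum \xi_j^2$ and $\zeta = (1-s)_+^3$. The $C^2$ function $\zeta$ vanishes near $\sing M \cap \spt\psi$, and equals $1$ outside the $2\eps$-neighborhood of $\sing M$. Since $|Ds|^2 \leq 4s\sum|D\xi_j|^2$, and $s \leq 1$ on $\spt\zeta$,
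\[
|D\zeta| + |D^2\zeta| \leq c(n) \sum_j \rho_j^{-2}\, 1_{B_{2\rho_j}(z_j)} .
\]
Lemma \ref{lem:identity} and (a) now give
\[
\int_{\reg M} f|A|^2\psi\zeta \leq c(n,\psi) \int_M \big( |D\zeta| + |D^2\zeta| \big) \leq c(n,\psi)\, \eps .
\]
Letting $\eps \to 0$ proves \eqref{eqn:flat}.

If $E$ is not a vertical cylinder, then $f(p) > 0$ at some $p \in \reg M \cap \R^{n+1}_+$. Let $P$ be the part in $\R^{n+1}_+$ of the affine tangent plane at $p$. It is the graph of an affine function $\ell$ over $\R^n_+$. The set
\[
Q = \{ q \in P \cap \reg M : \nu(q) = \nu(p) \}
\]
contains $p$ and is closed in $P \setminus \sing M$. It is also open, because near any $q \in Q$ we have $f > 0$, and hence $A = 0$ by \eqref{eqn:flat}. By connectedness $Q = P \setminus \sing M$. Thus on almost every vertical line in $\R^{n+1}_+$, the function $1_E$ drops from $1$ to $0$ at height $\ell$. Since $1_E$ is non-increasing along these lines, $E$ is the subgraph of $\ell$, and so it is a wedge.
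\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The hypothesis says that $D_{n+1}1_E \leq 0$, and this passes to every tangent cone $E'$ at infinity. By Lemma \ref{lem:cones}, it suffices to show that if some $E'$ is a wedge, then $E$ is a translate of it.

In this case $\reg M$ meets the barrier. Otherwise $\del\R^{n+1}_+ \setminus \overline{M}$ would be connected, by (d). The trace of $1_E$ is locally constant on this set, so $E$ would wet almost all of the barrier or almost none of it. By (c) the same would hold for $E'$, whereas a wedge wets half of the barrier.

Now translate a point of $\reg M \cap \del\R^{n+1}_+$ to the origin. This does not change the tangent cones at infinity, and Lemma \ref{lem:fleming} gives $E = E'$.
\end{proof}

\section{Further Remarks}\label{sec:further}

\subsection{Relation to Jacobi fields}

The pointwise facts behind Lemma \ref{lem:identity} are known in another form. Following \cite{DM1}, one may regard $\cA^\theta$ as an anisotropic area with integrand $\phi = 1 - \cos\theta\, \ip{\nu}{e_1}$. Then $Z$ is the anisotropic normal, and $Y$ is the tangent field which arises in the first variation along $e_{n+1}$; see \cite[Section 2]{WWXZ1}. Moreover
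\[
SY = \phi\nabla f - f\nabla\phi = \phi^2\, \nabla(f/\phi).
\]
So the second equation in \eqref{eqn:div} and the tangency of $SY$ to the boundary combine the equations and Robin conditions for $f$ and $\phi$ which are used in \cite{ELZ}, up to sign conventions. They appear as a Neumann problem for $f/\phi$ in \cite[Section 2]{WWXZ2}, and \cite{WWXZ1} traces the boundary condition to Ural'tseva and Gerhardt. What we have added is a second integration by parts, using $\dv_N Y = 0$. It removes all curvature from the right side of \eqref{eqn:identity}, which is why the identity is useful before passing to a cone.

\subsection{One-sided linear growth}

In the proof of Theorem \ref{thm:main1}, the gradient bound served only to prevent $E'$ from being a non-trivial vertical cylinder. Either of the bounds $u \leq \Lambda(1+|y|)$ or $u \geq -\Lambda(1+|y|)$ does this equally well. So a solution of \eqref{eqn:pde} with one-sided linear growth is affine, for every $n$ and $\theta$. This recovers \cite[Corollary 1.3]{WWXZ1} without a gradient estimate.

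\end{document}
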